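# One ODE for all Fourier modes: a short proof of the Li–Pan theorem on steady flow outside a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Pan constructed axisymmetric steady Navier–Stokes flows outside a periodic cylinder, close to a rotating sink with arbitrary suction $\nu<0$ and rotation $\mu$. They also proved non-uniqueness for $\nu<-2$. We give a short, self-contained proof of their theorem in the same spaces. After rescaling, all nonzero Fourier modes solve one and the same first-order ODE, on different half-lines. This removes the Bessel functions, the stream function and the computation of the boundary vorticity. The same proof gives non-uniqueness for every $\nu<-1$.

## 1. The theorem

Let $\Omega=\{x\in\mathbb R^2:|x|>1\}\times(\mathbb R/2\pi\mathbb Z)$, with cylindrical coordinates $(r,\theta,z)$. Fix $\nu<0$ and $\mu\in\mathbb R$, and put
$$U=\frac{\nu}{r}e_r+\frac{\mu}{r}e_\theta .$$
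We study
$$
\begin{gathered}
-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0\qquad\text{in }\Omega,\\
u=U+g\ \text{ on } r=1,\qquad u\to0\ \text{ as } r\to\infty .
\end{gathered}\tag{1}
$$
All vector fields are real and axisymmetric, meaning that their cylindrical components do not depend on $\theta$.

### Spaces

We use the spaces of [LP]. A subscript $k\in\mathbb Z$ denotes the $k$-th Fourier coefficient in $z$. We write $\|\phi\|_\alpha=\operatorname{ess\,sup}_{r>1}r^\alpha|\phi(r)|$, and we sum norms of vectors over their cylindrical components. Given $\lambda_\theta>3$, $\lambda_z>2$ and $\lambda>3/2$, set
$$
\|f\|_{\mathcal E}=\|f_{\theta,0}\|_{\lambda_\theta}+\|f_{z,0}\|_{\lambda_z}+\sum_{k\ne0}\|f_k\|_\lambda,
\qquad
\|g\|_{\mathcal V}=\sum_{k}(1+k^2)|g_k| .
$$
We always assume $g_{r,0}=0$. The mean radial force $f_{r,0}$ may be any locally integrable function.

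For $\tau>0$, the Banach space $\mathcal B_\tau$ consists of the divergence-free fields $v$ with
$$v_{r,0}=0,\qquad v_{\theta,0}=\frac{\sigma}{r}+\zeta(r),\qquad \sigma\in\mathbb R,\qquad \sigma=0\ \text{ if }\nu<-2,$$
for which the following norm is finite:
$$
\|v\|_{\mathcal B_\tau}=|\sigma|+\sum_{j=0}^2\Big(\|\zeta^{(j)}\|_{1+\tau+j}+\|v_{z,0}^{(j)}\|_{\tau+j}+\sum_{k\neq0}|k|^{2-j}\|v_k^{(j)}\|_{3/2+\tau}\Big).
$$
Such fields belong to $C^1(\overline\Omega)\cap W^{2,\infty}(\Omega)$ and tend to zero uniformly as $r\to\infty$.

Fix any $\tau$ with
$$
0<\tau\le\min\{\lambda_\theta-3,\ \lambda_z-2,\ \lambda-\tfrac32\},\qquad \tau<|\nu|,\qquad \tau<|\nu|-2\ \text{ if }\nu<-2. \tag{2}
$$
This range contains the value given in [LP, Remark 1.2]. Finally, let
$$H=\Big(\frac1r\int_1^r\rho^{1+\nu}\,d\rho\Big)e_\theta .$$

**Theorem.** *There are $\varepsilon,C>0$, depending only on $\nu,\mu,\tau$, such that the following holds whenever $\delta:=\|f\|_{\mathcal E}+\|g\|_{\mathcal V}<\varepsilon$.*

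*(i) Problem (1) has a solution $u=U+v$ with $\|v\|_{\mathcal B_\tau}\le C\delta$.*

*(ii) If $\nu<-1$, then for every real $a$ with $|a|<\varepsilon$, problem (1) has a solution $u^a=U+aH+v^a$ with $\|v^a\|_{\mathcal B_\tau}\le C\delta$. Different values of $a$ give different solutions.*

*The equations hold almost everywhere. If $f$ is continuous, all these solutions are classical: $u\in C^2(\Omega)$ and $p\in C^1(\Omega)$.*

Continuity of $f$ is necessary for a classical solution to exist. It is also assumed for this purpose in [LP, Remark 1.3].

### Previous work

Part (i), together with the existence of infinitely many solutions for $\nu<-2$, is the main theorem of Li and Pan [LP, Theorem 1.1]. Theirs is the only earlier proof that I know.

Before that, Higaki [Hi2] constructed weak solutions for $\nu<-2$, $g=0$ and $\mu$ zero or small. He also allowed non-periodic forces, which we do not treat. In the plane, perturbation around $U$ goes back to Hillairet and Wittwer [HW] and, with suction, to Higaki [Hi1].

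For $f=g=0$, the fields $U+aH$ are Hamel's classical example of non-uniqueness; see [Ha] and [Ga, §XII.2]. Its persistence under planar perturbations was proved for $\nu<-2$ in [GH] and [LP2].

### What is new

Both [LP] and [Hi2] describe the linear estimates as the most demanding part of their work. In [LP, §3], the nonzero modes of the swirl, the vorticity and the stream function are represented by three families of modified Bessel functions. The unknown boundary vorticity is then computed from integrals of products of these functions, and every term is estimated uniformly in $k$.

We replace that analysis by one observation. Since $U$ is scale invariant, the substitution $t=kr$ turns the equations for the $k$-th mode into a system
$$\dot y=(A+B/t)\,y+h\qquad\text{on }[k,\infty),$$
where **the constant matrices $A$ and $B$ do not depend on $k$**. For large $k$, the term $B/t$ is a small perturbation. For each of the finitely many remaining $k$, we need only that a $3\times3$ matrix is injective, which requires no estimate. The force is never differentiated, and the pressure is obtained together with the velocity.

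The proof also gives (ii) for $-2\le\nu<-1$ with general small data, which appears to be new. This answers, in that range, the question in [LP, Remark 1.4]. We make no claim about non-uniqueness for $-1\le\nu<0$.

From [LP] we keep the outer scheme: Fourier series, direct integration of the zero mode, and a final contraction. The rotational form of the linearized equations appears in [Hi2]. Steps 1 and 2 of Lemma 2 are the classical perturbation argument for exponential dichotomies (see [Co]), written out in full. No result of these works is used. The tools are linear algebra, the initial value problem for linear ODEs, and the contraction principle.

Throughout, $s=\frac32+\tau$, and constants depend only on $\nu,\mu,\tau$.

## 2. Reduction to one ODE

The field $U$ is divergence-free and curl-free. Write $u=U+v$ and $q=p+\frac12|u|^2$. Since $u\cdot\nabla u=(\operatorname{curl}u)\times u+\frac12\nabla|u|^2$, problem (1) asks for a decaying solution of
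$$
\operatorname{curl}\omega+\omega\times U+\nabla q=F,\qquad \omega=\operatorname{curl}v,\qquad \operatorname{div}v=0,\qquad v|_{r=1}=g, \tag{3}
$$
with $F=f+v\times\operatorname{curl}v$. Until Section 5 we regard $F$ as given.

In the frame $(e_r,e_\theta,e_z)$,
$$
\operatorname{curl}v=\Big(-\partial_zv_\theta,\ \partial_zv_r-\partial_rv_z,\ \partial_rv_\theta+\frac{v_\theta}r\Big),\qquad
\omega\times U=\frac1r\big(-\mu\omega_z,\ \nu\omega_z,\ \mu\omega_r-\nu\omega_\theta\big).
$$
Substitute $\omega_r=-\partial_zv_\theta$ and solve for the radial derivatives. The differential equations in (3) become
$$
\begin{aligned}
\partial_rv_r&=-\partial_zv_z-\tfrac1r v_r,\\
\partial_rv_z&=\partial_zv_r-\omega_\theta,\\
\partial_r\omega_\theta&=-\partial_zq-\tfrac{1-\nu}r\,\omega_\theta+\tfrac\mu r\,\partial_zv_\theta+F_z,\\
\partial_rq&=\partial_z\omega_\theta+\tfrac\mu r\,\omega_z+F_r,\\
\partial_rv_\theta&=\omega_z-\tfrac1r v_\theta,\\
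\partial_r\omega_z&=-\partial_z^2v_\theta+\tfrac\nu r\,\omega_z-F_\theta .
\end{aligned}\tag{4}
$$
For a mode $k\ge1$, replace $\partial_z$ by $ik$ and define the following functions of $t=kr$:
$$
y=\Big(v_{r,k},\ -iv_{z,k},\ \frac{i\omega_{\theta,k}}k,\ \frac{q_k}k,\ v_{\theta,k},\ \frac{\omega_{z,k}}k\Big),\qquad
h=\frac1{k^2}\big(0,\,0,\,iF_{z,k},\,F_{r,k},\,0,\,-F_{\theta,k}\big). \tag{5}
$$
Then (4) reads
$$\dot y=Ay+\frac1tBy+h, \tag{6}$$
where
$$
Ay=\begin{pmatrix}y_2\\ y_1+y_3\\ y_4\\ y_3\\ y_6\\ y_5\end{pmatrix},\qquad
By=\begin{pmatrix}-y_1\\ 0\\ (\nu-1)y_3-\mu y_5\\ \mu y_6\\ -y_5\\ \nu y_6\end{pmatrix}.
$$
The boundary condition prescribes the velocity components $My:=(y_1,y_2,y_5)$ at $t=k$.

## 3. Solving the ODE

For $R\ge1$, let $Y_R$ be the Banach space of measurable functions $y:[R,\infty)\to\mathbb C^6$ with
$$\|y\|_{Y_R}=\operatorname*{ess\,sup}_{t\ge R}\,(t/R)^s|y(t)|<\infty .$$
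Solutions of (6) are understood to be locally absolutely continuous.

**Lemma 1.** *If $y\in Y_R$ solves (6) with $h=0$ and $My(R)=0$, then $y=0$.*

*Proof.* The coefficients are real and smooth, so $y$ is smooth and we may assume it is real. The function $\Gamma=ty_5$ satisfies $\dot\Gamma=ty_6$ and
$$\ddot\Gamma=\frac{1+\nu}t\,\dot\Gamma+\Gamma .$$
Hence it has no positive interior maximum and no negative interior minimum. It vanishes at $R$, and at infinity because $s>1$. Therefore $\Gamma=0$, and so $y_5=y_6=0$.

The first four equations now read
$$\tfrac{d}{dt}(ty_1)=ty_2,\qquad \dot y_2=y_1+y_3,\qquad \tfrac{d}{dt}(ty_3)=ty_4+\nu y_3,\qquad \dot y_4=y_3 .$$
They give
$$
\frac d{dt}\big[t(y_2y_3-y_1y_4)\big]=ty_3^2+\nu y_2y_3,\qquad
\frac d{dt}\,\frac{y_1^2-y_2^2}2=-\frac{y_1^2}t-y_2y_3 .
$$
Thus $Q=t(y_2y_3-y_1y_4)+\frac\nu2(y_1^2-y_2^2)$ satisfies
$$\dot Q=ty_3^2+\frac{|\nu|}{t}\,y_1^2\ \ge0 .$$
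But $Q(R)=0$ and $Q=O(t^{1-2s})\to0$. Hence $y_1=y_3=0$, and the equations then give $y_2=y_4=0$. ∎

**Lemma 2.** *For every integer $k\ge1$, every $h\in Y_k$ and every $\gamma\in\mathbb C^3$, equation (6) has a unique solution $y\in Y_k$ with $My(k)=\gamma$. It satisfies*
$$\|y\|_{Y_k}\le C\big(\|h\|_{Y_k}+|\gamma|\big),$$
*with $C$ independent of $k$.*

*Proof.* Uniqueness is Lemma 1.

*Step 1: the equation without $B$.* The system $\dot y=Ay$ is equivalent to
$$(\partial_t^2-1)^2y_1=0,\qquad(\partial_t^2-1)y_5=0,$$
with $y_2=\dot y_1$, $y_3=\ddot y_1-y_1$, $y_4=\dot y_3$ and $y_6=\dot y_5$. So the eigenvalues of $A$ are $\pm1$. Let $P_\pm$ be the corresponding spectral projections.

The solutions starting in $\operatorname{ran}P_-$ are those with
$$y_1=(c_1+c_2t)e^{-t},\qquad y_5=c_3e^{-t}.$$
For these, $My(0)=(c_1,\,c_2-c_1,\,c_3)$. Hence $M:\operatorname{ran}P_-\to\mathbb C^3$ has an inverse $J$.

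Put $G(t)=e^{tA}P_-$ for $t\ge0$ and $G(t)=-e^{tA}P_+$ for $t<0$. Then $|G(t)|\le Ce^{-|t|/2}$, and $G$ jumps by the identity at $0$. For $R\ge1$, the problem $\dot y=Ay+h$, $My(R)=\gamma$ is therefore solved by
$$
T_R(h,\gamma)(t)=\eta(t)+G(t-R)\,J\big(\gamma-M\eta(R)\big),\qquad \eta(t)=\int_R^\infty G(t-\rho)h(\rho)\,d\rho .
$$
For $t,\rho\ge1$ we have $t/\rho\le1+|t-\rho|$. The function $(1+|t|)^s|G(t)|$ is bounded and integrable. It follows that
$$\|T_R(h,\gamma)\|_{Y_R}\le C_0\big(\|h\|_{Y_R}+|\gamma|\big),$$
with $C_0$ independent of $R$.

*Step 2: distant half-lines.* Let $R\ge R_0:=\max\{1,2C_0|B|\}$, where $|B|$ is the operator norm. The map
$$y\mapsto T_R\big(h+t^{-1}By,\ \gamma\big)$$
has Lipschitz constant at most $C_0|B|/R\le\frac12$ on $Y_R$. Its fixed point solves (6) with $My(R)=\gamma$, depends linearly on $(h,\gamma)$, and has norm at most $2C_0(\|h\|_{Y_R}+|\gamma|)$. This proves the lemma for all $k\ge R_0$.

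*Step 3: the finitely many $k<R_0$.* For $\xi\in\mathbb C^3$, take the solution on $[R_0,\infty)$ with $My(R_0)=\xi$ given by Step 2. Continue it to $[k,\infty)$ by solving the linear equation (6) backwards, and call the result $y[h,\xi]$. By variation of constants on the compact interval $[k,R_0]$, the map $(h,\xi)\mapsto y[h,\xi]$ is bounded and linear from $Y_k\times\mathbb C^3$ to $Y_k$.

Consider the linear map
$$\Lambda:\mathbb C^3\to\mathbb C^3,\qquad \Lambda\xi=My[0,\xi](k).$$
If $\Lambda\xi=0$, then $y[0,\xi]=0$ by Lemma 1, so $\xi=0$. Hence $\Lambda$ is invertible. The choice
$$\xi=\Lambda^{-1}\big(\gamma-My[h,0](k)\big)$$
gives the required solution and bound for this $k$. Taking the largest of finitely many constants finishes the proof. ∎

## 4. The linear problem

Define
$$\|F\|_*=\|F_{\theta,0}\|_{3+\tau}+\|F_{z,0}\|_{2+\tau}+\sum_{k\ne0}\|F_k\|_s .$$
This seminorm ignores $F_{r,0}$. By (2), $\|f\|_*\le\|f\|_{\mathcal E}$.

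**Proposition 3.** *There is a linear map $(F,g)\mapsto v=S(F,g)$ such that $v$ solves (3) for some $q$, and*
$$\|S(F,g)\|_{\mathcal B_\tau}\le C_1\big(\|F\|_*+\|g\|_{\mathcal V}\big).$$
*If $F$ is continuous, then $v\in C^2(\Omega)$ and $q\in C^1(\Omega)$.*

*Proof. Nonzero modes.* For $k\ge1$, apply Lemma 2 with $h$ as in (5) and $\gamma=(g_{r,k},-ig_{z,k},g_{\theta,k})$. By (6), $\dot y$ obeys the same bound as $y$, up to a constant. Since $Mh=0$, we can differentiate $M\dot y=M(A+B/t)y$ and obtain that bound for $M\ddot y$ too. Now $t/k=r$ and $\partial_r=k\partial_t$, so multiplying by $k^2$ gives
$$
\sum_{j=0}^2k^{2-j}\|v_k^{(j)}\|_s+k\|q_k\|_s+\|q_k'\|_s\le C\big(\|F_k\|_s+k^2|g_k|\big). \tag{7}
$$
The negative modes are defined by complex conjugation.

*The zero mode.* Take $v_{r,0}=0$, which solves the first equation of (4). The second and fifth equations define $\omega_{\theta,0}$ and $\omega_{z,0}$. The fourth defines $q_0$ by integration, and this is the only place where $F_{r,0}$ occurs. The third and sixth both take the form
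$$-\phi''-\frac{1+m}r\,\phi'=\psi, \tag{8}$$
with $\phi(1)$ prescribed and
$$(\phi,\,m,\,\psi)=(v_{z,0},\ |\nu|,\ F_{z,0})\qquad\text{or}\qquad(rv_{\theta,0},\ |\nu|-2,\ rF_{\theta,0}).$$
In both cases $\|\psi\|_{2+\tau}\le\|F\|_*$. By (2), either $m>\tau$ or $m\le0$. The second alternative occurs only for $rv_{\theta,0}$ with $\nu\ge-2$.

Set $r_0=1$ if $m>\tau$, and $r_0=\infty$ if $m\le0$. A solution of (8) is
$$\phi_*(r)=\int_r^\infty\rho^{-1-m}\int_{r_0}^\rho x^{1+m}\psi(x)\,dx\,d\rho .$$
The inner integral is bounded in absolute value by $\rho^{m-\tau}\|\psi\|_{2+\tau}/|m-\tau|$. Together with (8), this gives
$$\|\phi_*^{(j)}\|_{\tau+j}\le C\|\psi\|_{2+\tau},\qquad j=0,1,2.$$
To attain the boundary value, add a multiple of $r^{-m}$ if $m>\tau$, and a constant if $m\le0$. That constant is the $\sigma$ in the definition of $\mathcal B_\tau$. Thus $\|v_0\|_{\mathcal B_\tau}\le C(\|F\|_*+|g_0|)$.

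*Summation.* Summing (7) and adding the zero mode proves the estimate. It also shows that the series over $k\ne0$ for $v$, with two derivatives, and for $q$, with one derivative, converge in $L^\infty$. So (3) holds almost everywhere.

If $F$ is continuous, so is each $F_k$. The ODEs then give $v_k\in C^2$ and $q_k\in C^1$ for all $k$. Uniform convergence gives $v\in C^2(\Omega)$ and $q\in C^1(\Omega)$. ∎

## 5. Proof of the theorem

We prove (i) and (ii) together. If $\nu\ge-1$, all coefficients of $H$ below are taken to be zero.

**The field $H$.** We have $H|_{r=1}=0$ and $\operatorname{curl}H=r^\nu e_z$. By (4), $H$ solves (3) with $F=0$, $g=0$ and $q=\mu r^\nu/\nu$.

Let $\nu<-1$. Then $H$ and its first two derivatives are bounded, and $H\to0$ as $r\to\infty$. However,
$$H\notin\mathcal B_\tau . \tag{9}$$
Indeed, $rv_{\theta,0}\to\sigma$ for every $v\in\mathcal B_\tau$. If $\nu\ge-2$, then $rH_\theta\to\infty$. If $\nu<-2$, then $\sigma$ must be zero, whereas $rH_\theta\to1/(|\nu|-2)$.

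**The nonlinear term.** Let $N(V,W)=V\times\operatorname{curl}W$. For $V=aH+v$ and $W=bH+w$ with $v,w\in\mathcal B_\tau$, we claim that
$$\|N(V,W)\|_*\le C_2\,\big(|a|+\|v\|_{\mathcal B_\tau}\big)\big(|b|+\|w\|_{\mathcal B_\tau}\big). \tag{10}$$

Put $[\phi]_\alpha=\sum_{k\in\mathbb Z}\|\phi_k\|_\alpha$. The convolution formula for Fourier coefficients gives $[\phi\psi]_{\alpha+\beta}\le[\phi]_\alpha[\psi]_\beta$. Split $V=V_0+\widetilde V$ into its mean in $z$ and the remainder. By the definition of the norm,
$$[V_0]_0+[\operatorname{curl}V_0]_0+[\widetilde V]_s+[\operatorname{curl}\widetilde V]_s\le C\big(|a|+\|v\|_{\mathcal B_\tau}\big),$$
and likewise for $W$. There are three kinds of terms.

* Neither $V_0$ nor $\operatorname{curl}W_0$ has a radial component. So $N(V_0,W_0)$ is radial and independent of $z$, and $\|N(V_0,W_0)\|_*=0$.
* The terms $N(V_0,\widetilde W)$ and $N(\widetilde V,W_0)$ have zero mean in $z$. For them $\|\cdot\|_*=[\,\cdot\,]_s$, which the product inequality controls.
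* The product inequality controls $N(\widetilde V,\widetilde W)$ in $[\,\cdot\,]_{2s}$. This dominates $\|\cdot\|_*$ because $2s\ge3+\tau$.

This proves (10). The first item also shows that $\|N(H,H)\|_*=0$.

**The fixed point.** For $|a|<\varepsilon$, define $\Phi:\mathcal B_\tau\to\mathcal B_\tau$ by
$$\Phi(v)=S\big(f+N(aH+v,\,aH+v),\ g\big).$$
Proposition 3, estimate (10) and the bilinearity of $N$ give
$$
\|\Phi(0)\|_{\mathcal B_\tau}\le C_1\delta,\qquad
\|\Phi(v)-\Phi(w)\|_{\mathcal B_\tau}\le C_1C_2\big(2|a|+\|v\|_{\mathcal B_\tau}+\|w\|_{\mathcal B_\tau}\big)\|v-w\|_{\mathcal B_\tau}.
$$
Choose $\varepsilon$ so that $C_1C_2(2+4C_1)\varepsilon\le\frac12$. On the closed ball of radius $2C_1\delta$, the map $\Phi$ then has Lipschitz constant at most $\frac12$, and it maps that ball into itself. Let $v^a$ be its fixed point.

The field $V=aH+v^a$ tends to zero at infinity and solves (3) with $F=f+V\times\operatorname{curl}V$. Hence $u^a=U+V$ solves (1), and $\|v^a\|_{\mathcal B_\tau}\le2C_1\delta$. The choice $a=0$ gives (i).

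If $\nu<-1$ and $u^a=u^b$, then $(a-b)H=v^b-v^a\in\mathcal B_\tau$. By (9), $a=b$. This gives (ii).

Finally, $V$ is $C^1$, so $F$ is continuous whenever $f$ is. In that case Proposition 3 shows that $u^a\in C^2(\Omega)$ and $p=q-\frac12|u^a|^2\in C^1(\Omega)$. ∎

**Remark.** For $\nu<-2$ we have $H=(r^{-1}-r^{1+\nu})e_\theta/(|\nu|-2)$, and $r^{1+\nu}e_\theta\in\mathcal B_\tau$ by (2). Therefore
$$u^a\in\frac\nu re_r+\frac{\tilde\mu}re_\theta+\mathcal B_\tau,\qquad \tilde\mu=\mu+\frac a{|\nu|-2}.$$
This is the form of the solutions in [LP, Remark 1.4].
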